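\documentclass[aps,prd,nofootinbib,notitlepage,floatfix,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}
\allowdisplaybreaks[1]
\newcommand*{\D}{\mathrm{d}}
\newcommand*{\gn}{G_{\mathrm{N}}}
\newcommand*{\ppng}{\gamma^{\mathrm{PPN}}}
\newcommand*{\ppnb}{\beta^{\mathrm{PPN}}}
\newcommand*{\ppna}[1]{\alpha^{\mathrm{PPN}}_{#1}}
\newcommand*{\cO}{\mathcal{O}}
\newcommand*{\cV}{\mathcal{V}}
\newcommand*{\cK}{\mathcal{K}}
\newcommand*{\cE}{\mathcal{E}}

\begin{document}
\title{Beyond PPN in the EFT of dark energy:
All post-Newtonian orders and gravitational radiation in higher-order scalar-tensor theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the post-Newtonian (PN) analysis of unitary degenerate higher-order scalar-tensor theories from the first order to every order.
For luminal gravitational waves and for each $n$, we find conditions on the functions of the effective field theory (EFT) of dark energy that are necessary and sufficient for agreement with general relativity through $n$PN order.
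The first deviation is governed by three parameters if $n$ is even and by four if $n$ is odd, and we give its field equations and Lagrangian in closed form.
The only analytic theory that agrees with general relativity at all orders differs from it by the squared expansion of the preferred slices.
We estimate that pulsar data bound the 2PN parameters, which the usual PN tests leave free, at the level of a few times $10^{-4}$.
We also derive the leading radiated power for generic EFT parameters.
It contains a monopole term that grows with the sound speed of the scalar mode.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Scalar-tensor theories offer the simplest way of modifying general relativity (GR) on cosmological scales.
Their theory space has been enlarged step by step, from the Horndeski theory~\cite{Horndeski} to degenerate higher-order scalar-tensor (DHOST) theories~\cite{LangloisNoui}.
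For a scalar field with a timelike gradient, degeneracy is needed only in the unitary gauge.
This leads to the wider U-DHOST family~\cite{UDHOST,Shadowy}, which includes khronometric theory~\cite{BPS} and theories with only two tensorial degrees of freedom (TTDOF)~\cite{GaoYao,Iyonaga}.
The effective field theory (EFT) of dark energy~\cite{Gubitosi,LMNV} labels all of them by a few parameters.

When the EFT parameter $\alpha_L$ is nonzero, the Vainshtein mechanism does not operate~\cite{KH} and the ordinary post-Newtonian (PN) expansion applies.
Saito, Yao, and Kobayashi~\cite{SYK} carried out this expansion to first order.
They expressed the parametrized post-Newtonian (PPN) parameters~\cite{Will} through the EFT parameters, and exhibited a Lagrangian whose PPN parameters are those of GR.
Two questions remain.
First, the PPN parameters probe only a few Taylor coefficients of the functions in the Lagrangian, so infinitely many other theories share them.
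At which order, and in what way, do those theories depart from GR?
Second, what is the power radiated by a PN source?
This was left as an open problem in Ref.~\cite{SYK}.

Answers are known in special cases.
Gravitational radiation has been computed in khronometric theory~\cite{BlasSanctuary,Yagi}.
In its subclass where only a constant $\alpha_L$ survives, the stars, black holes, and collapse solutions studied so far are those of GR in maximal slicing~\cite{Barausse,Franchini}.
Reference~\cite{SaitoKobayashi} extended this property of black holes to nonconstant $\alpha_L$.
Second-order PN effects were studied in Einstein-aether theory in Ref.~\cite{XieHuang}.
More recent work treats compact binaries in preferred-frame theories at first PN order~\cite{PittClifton} and the EFT of screened compact objects~\cite{MVY}.
Closest in method is the 2PN analysis of Lorentz-invariant tensor-multiscalar theories by Damour and Esposito-Far\`ese~\cite{DEF}.
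From it we borrow the use of the Fokker action and the idea of testing 2PN parameters with the self-gravity of pulsars.
To our knowledge, neither question has been answered for general U-DHOST theories.

In this paper we answer both.
The main result is the criterion~\eqref{eq:Cn} for agreement with GR through any given PN order, together with the first deviation, Eqs.~\eqref{eq:Eij}, \eqref{eq:Eni}, \eqref{eq:Enn}, and~\eqref{eq:dL}.
The radiated power is given by Eqs.~\eqref{eq:power} and~\eqref{eq:dipole}.
As is customary, PN expansions are treated as formal series.

The plan is the following.
Section~\ref{sec:theory} introduces a frame in which the $\alpha_L$ term acts as a gauge-fixing term.
Section~\ref{sec:PN} sets up the expansion and states the criterion, which is derived in Sec.~\ref{sec:nPN}.
Radiation is the subject of Sec.~\ref{sec:rad}.
Examples and experimental constraints follow in Secs.~\ref{sec:examples} and~\ref{sec:constraints}, and Sec.~\ref{sec:concl} concludes.

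\section{U-DHOST theory and its static Einstein frame}\label{sec:theory}

\subsection{The action and the EFT functions}

We study the shift-symmetric action
\begin{align}
S=\int\D^4x\sqrt{-g}\Big[f\mathcal{R}+A_1\phi_{\mu\nu}\phi^{\mu\nu}+A_2(\Box\phi)^2
+A_3\Box\phi\,\phi^\mu\phi_{\mu\nu}\phi^\nu
+A_4\phi^\mu\phi_{\mu\rho}\phi^{\rho\nu}\phi_\nu
+A_5(\phi^\mu\phi_{\mu\nu}\phi^\nu)^2\Big]+S_{\rm m}[g],
\end{align}
where $\phi_\mu=\nabla_\mu\phi$, $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$, and $f$ and $A_I$ are smooth functions of $X=-\phi_\mu\phi^\mu/2$.
A $k$-essence term of the size relevant to dark energy matters only at cosmological distances.
It is negligible in the analysis of Ref.~\cite{SYK}, and we omit it.
The EFT functions are~\cite{LMNV,SYK}
\begin{align}
&M^2=2(f+2XA_1),\quad M^2(1+\alpha_T)=2f,\quad M^2(1+\alpha_H)=2(f-2Xf_X),\quad M^2\alpha_L=-6X(A_1+A_2),\notag\\
&M^2\beta_1=2X(f_X-A_2+XA_3),\quad M^2\beta_3=-8X(f_X+A_1-XA_4),\notag\\
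&M^2\beta_2=4X\left[A_1+A_2-2X(A_3+A_4)+4X^2A_5\right],
\end{align}
and the degeneracy condition is $\beta_2=-6\beta_1^2/(1+\alpha_L)$.
We assume $M^2>0$, $f>0$, and $\alpha_L\neq0,-1$.

In the unitary gauge $\phi=qt$, we denote the lapse, shift, spatial metric, and unit normal by $N=e^\nu$, $N^i$, $\gamma_{ij}$, and $u^\mu$.
Since $X=q^2e^{-2\nu}/2$, the EFT functions are functions of $\nu$.
A prime will mean $\D/\D\nu$, and $\nu=0$ is the value far from the source.
Inserting $\phi_{\mu\nu}=-(q/N)[K_{\mu\nu}-2u_{(\mu}D_{\nu)}\nu+u_\mu u_\nu\cV]$ and the Gauss-Codazzi relation gives, without any approximation,
\begin{align}
S=\int\D t\,\D^3x\,N\sqrt\gamma\,\frac{M^2}{2}\left[\sigma^2-\frac23(1+\alpha_L)(K-3b\cV)^2+c^2R+\beta_3D_i\nu D^i\nu\right]+S_{\rm m}.
\label{eq:unitary}
\end{align}
Here $K_{ij}=(\dot\gamma_{ij}-2D_{(i}N_{j)})/2N$ has trace $K$ and traceless part $\sigma_{ij}$, $\sigma^2=\sigma_{ij}\sigma^{ij}$, $R$ is the curvature of $\gamma_{ij}$, and
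\begin{align}
\cV:=u^\mu\partial_\mu\nu,\qquad c^2:=1+\alpha_T,\qquad b:=\frac{\beta_1}{1+\alpha_L}.
\end{align}
The function $c$ is the local speed of gravitational waves.

Two further combinations organize everything that follows:
\begin{align}
\Gamma:=\frac{1+\alpha_H}{1+\alpha_T}=1+\frac{f'}{f},\qquad
k:=\left(\Gamma^2-\frac{\beta_3}{2c^2}\right)^{1/2}.
\end{align}
We also write
\begin{align}
\Gamma_*:=\Gamma+b,\qquad \kappa:=\Gamma_*-c^2k^2,\qquad \cK:=\frac{6(1+\alpha_L)}{\alpha_L}.
\end{align}
In this notation the results of Ref.~\cite{SYK} read
\begin{align}
\gn=\frac{1}{16\pi fk^2},\quad
\ppng=\Gamma,\quad \ppnb=1-\frac{k'}{2k},\quad
\ppna1=4(2c^2k^2-\Gamma-1),\quad
\ppna2=c^2k^2-1+\frac{\cK\kappa^2}{2c^2k^2},
\label{eq:PPN}
\end{align}
evaluated at $\nu=0$, and the other PPN parameters vanish.\footnote{In the February 2024 preprint of Ref.~\cite{SYK}, the squared bracket in $\ppna2$ contains $-\beta_3$ where Eq.~\eqref{eq:PPN} corresponds to $+\beta_3$. We derive $\ppna2$ independently in Appendix~\ref{app:alpha}. The sign does not affect the criterion~\eqref{eq:Cn}.}
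We assume $k^2>0$, which is the condition $\gn>0$.

\subsection{The static Einstein frame}

Disformal transformations preserve the form of the action~\cite{Disformal}.
We use this freedom to define a metric $\tilde g_{\mu\nu}$ with the same shift and
\begin{align}
\tilde N=e^\chi,\qquad \tilde\gamma_{ij}=e^{-2w}\gamma_{ij},\qquad
\chi:=\int_0^\nu k\,\D\nu,\qquad w:=\int_0^\nu(k-\Gamma)\,\D\nu .
\label{eq:frame}
\end{align}
The map is invertible because $k>0$.
As shown in Appendix~\ref{app:frame}, it brings the action exactly to the form
\begin{align}
S=S_{\rm EH}[\tilde g]+S_{\rm m}[g]+\frac{1}{16\pi\tilde G}\int\D t\,\D^3x\,\tilde N\sqrt{\tilde\gamma}
\left[(Z-1)\tilde\sigma^2-\frac23(1+\Lambda)(\tilde K-3B\tilde\cV)^2+\frac23\tilde K^2\right],
\label{eq:Einstein}
\end{align}
where $S_{\rm EH}$ is the Einstein-Hilbert action with constant $\tilde G=1/[16\pi f(0)]$, $\tilde\cV=\tilde u^\mu\partial_\mu\chi$, and
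\begin{align}
Z:=\frac{e^{2(\chi-\nu+w)}}{c^2},\qquad \Lambda:=Z(1+\alpha_L)-1,\qquad B:=\frac{\Gamma_*}{k}-1.
\end{align}

The square bracket is quadratic in $\tilde K_{ij}$ and $\tilde\cV$, so it does not affect configurations with time-independent fields and zero shift.
In vacuum, all such solutions of any U-DHOST theory are therefore images of static solutions of GR.
For instance, the exact exterior of a static spherical star is given by
\begin{align}
\int_0^\nu k\,\D\nu=\ln\frac{1-\tilde m/2r}{1+\tilde m/2r},\qquad
\gamma_{ij}=e^{2w}\left(1+\frac{\tilde m}{2r}\right)^4\delta_{ij},
\end{align}
with a constant $\tilde m$.
Expanding in $1/r$ reproduces $\ppng$ and $\ppnb$ in Eq.~\eqref{eq:PPN}.

If $\alpha_T(0)=0$, then $\Lambda(0)=\alpha_L(0)\neq0$.
We can then complete the square in $\tilde K$ and introduce an auxiliary field $\vartheta$.
The square bracket in Eq.~\eqref{eq:Einstein} becomes
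\begin{align}
(Z-1)\tilde\sigma^2+\omega\tilde\cV^2+2\vartheta(\tilde K-\Xi\tilde\cV)+\frac{3\vartheta^2}{2\Lambda},
\qquad
\omega:=\frac{6B^2(1+\Lambda)}{\Lambda},\quad \Xi:=\frac{3B(1+\Lambda)}{\Lambda},
\label{eq:aux}
\end{align}
and varying $\vartheta$ gives
\begin{align}
\tilde K=\Xi\tilde\cV-\frac{3\vartheta}{2\Lambda}.
\label{eq:slicing}
\end{align}
The last two terms in Eq.~\eqref{eq:aux} have the form of a gauge-fixing term for the slicing $\tilde K=\Xi\tilde\cV$.
This suggests that deviations from GR are carried only by the four functions $Z-1$, $\omega$, $w$, and $\nu-\chi$.
We now make this precise.

\section{The PN expansion beyond first order}\label{sec:PN}

\subsection{Bookkeeping and boundary conditions}

Matter is a smooth perfect fluid of compact support, with conserved density $\rho^*$, velocity $v^i$, pressure $p$, and specific internal energy $\Pi$.
We count $v\sim\epsilon$, $\gn\rho^*\sim\Pi\sim\epsilon^2$, $\gn p\sim\epsilon^4$, and $\partial_t\sim\epsilon\,\partial_i$, in units of the size of the system.
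The potentials $U$, $V_i$, and $\mathcal{X}$ are the usual ones~\cite{Will},
\begin{align}
(U,\,V_i)=\gn\int\D^3y\,\frac{(\rho^*,\,\rho^*v_i)}{|\vec x-\vec y|},\qquad
\mathcal{X}=\gn\int\D^3y\,\rho^*|\vec x-\vec y|,
\end{align}
and $\Delta$ is the flat Laplacian.
We write $E=T_{\mu\nu}u^\mu u^\nu$, $J_i=-T_{\mu i}u^\mu$, $\Theta_{ij}=T_{ij}$, and $\Theta=\gamma^{ij}\Theta_{ij}$.
At leading order, $E=\rho^*$, $J_i=\rho^*v_i$, and $\Theta=\rho^*v^2+3p$.

A PN solution is a formal series in $\epsilon$ that solves the field equations in the near zone.
It starts with $\nu=-U$, $\gamma_{ij}=(1+2\ppng U)\delta_{ij}$, and a decaying shift of order $\epsilon^3$.
Once the spatial gauge is fixed, each order requires only the solution of Poisson equations, because $\alpha_L\neq0$.
Any Newtonian solution can thus serve as the leading term.

The field $\vartheta$ will turn out to obey an elliptic equation, and it needs a boundary condition.
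We require $\vartheta\to0$ at infinity at the orders at which we use it.
By Eq.~\eqref{eq:slicing}, this says that the slices are asymptotically maximal.

\subsection{Agreement with GR through $n$PN order}

Consider the tensor built from the physical metric,
\begin{align}
\cE_{\mu\nu}:=\mathcal{R}_{\mu\nu}-8\pi\gn\left(T_{\mu\nu}-\frac12g_{\mu\nu}T\right),
\end{align}
and let the index $\perp$ denote contraction with $u^\mu$.
The $n$PN metric of GR is determined by Einstein's equations through the orders
\begin{align}
\cE_{ij}:\ \epsilon^{2n},\qquad \cE_{\perp i}:\ \epsilon^{2n+1},\qquad \cE_{\perp\perp}:\ \epsilon^{2n+2}.
\label{eq:orders}
\end{align}
We say that a theory \emph{agrees with GR through $n$PN order} if $\cE_{\mu\nu}$ vanishes through these orders for every PN solution.
This property is unchanged if $u^\mu$ is boosted by a velocity of order $\epsilon$, so it does not depend on the PN gauge.
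For $n=1$ it means that all PPN parameters take their GR values.

Our main result is the following.
\emph{Let $\alpha_T(0)=0$ and $n\geq1$. A U-DHOST theory agrees with GR through $n$PN order if and only if, as $\nu\to0$,}
\begin{align}
(\mathrm{C}_n):\qquad
\alpha_T,\ \alpha_H,\ \beta_1^2=\cO(\nu^n),\qquad
\beta_3-4(\alpha_H-\alpha_T)=\cO(\nu^{n+1}).
\label{eq:Cn}
\end{align}
The function $\alpha_L$ is unrestricted.
The assumption $\alpha_T(0)=0$ is motivated by GW170817~\cite{GW170817}.

When $\alpha_T$, $\alpha_H$, and $\beta_3$ are $\cO(\nu^n)$, we have $k^2-1=2(\alpha_H-\alpha_T)-\beta_3/2+\cO(\nu^{2n})$.
Hence $(\mathrm{C}_n)$ is equivalent to
\begin{align}
\alpha_T,\ \Gamma-1,\ \beta_1^2=\cO(\nu^n),\qquad k-1=\cO(\nu^{n+1}).
\end{align}
The case $n=1$ follows from Eq.~\eqref{eq:PPN}.
Indeed, $\ppng=1$, $\ppna1=0$, $\ppnb=1$, and $\ppna2=0$ give in turn $\Gamma=1$, $k=1$, $k'=0$, and $\beta_1=0$ at $\nu=0$, and conversely.
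The higher orders will be obtained by induction.

\section{$n$PN parameters in U-DHOST theory}\label{sec:nPN}

Fix $n\geq2$ and suppose that $(\mathrm{C}_{n-1})$ holds.
We define the \emph{$n$PN parameters} $\Gamma_n$, $k_n$, $\tau_n$, and $\omega_n$ by
\begin{align}
\Gamma&=1+\Gamma_n(-\nu)^{n-1}+\cO(\nu^n),&
k&=1+k_n(-\nu)^n+\cO(\nu^{n+1}),\notag\\
\alpha_T&=\tau_n(-\nu)^{n-1}+\cO(\nu^n),&
\frac{6\beta_1^2}{\alpha_L(1+\alpha_L)}&=\omega_n(-\nu)^{n-1}+\cO(\nu^n).
\label{eq:params}
\end{align}
Condition $(\mathrm{C}_n)$ holds exactly when all four vanish.
Since the leading power of $\beta_1^2$ is even, $\omega_n=0$ for even $n$.

Below, $\simeq$ denotes equality at the displayed order in $\epsilon$.
We have $\tilde G=\gn$, $b=\cO(\nu)$, and $B=b+\cO(\nu^{n-1})$, so that $B^2=b^2+\cO(\nu^n)$.
With $\nu\simeq-U$ this gives
\begin{align}
w\simeq\frac{\Gamma_n}{n}U^n,\quad
\nu-\chi\simeq\frac{k_n}{n+1}U^{n+1},\quad
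Z-1\simeq-\tau_nU^{n-1},\quad
\omega\simeq\omega_nU^{n-1},\quad \Xi=\cO(\epsilon^2).
\label{eq:leading}
\end{align}

\subsection{Sources in the static Einstein frame}

The metric $\tilde g_{\mu\nu}$ obeys Einstein's equations,
\begin{align}
\tilde{\mathcal R}_{\perp\perp}=4\pi\gn(\tilde E+\tilde\Theta),\quad
\tilde{\mathcal R}_{\perp i}=-8\pi\gn\tilde J_i,\quad
\tilde{\mathcal R}_{ij}=8\pi\gn\Big[\tilde\Theta_{ij}+\frac12\tilde\gamma_{ij}(\tilde E-\tilde\Theta)\Big].
\label{eq:tildeEE}
\end{align}
The sources are read off from the variation of $S-S_{\rm EH}$, written as
\begin{align}
\int\D t\,\D^3x\,\tilde N\sqrt{\tilde\gamma}\left(-\tilde E\,\delta\chi+\frac{\tilde J_i}{\tilde N}\delta N^i+\frac12\tilde\Theta^{ij}\delta\tilde\gamma_{ij}\right).
\end{align}
There are four contributions.
For matter, $\delta\nu=\delta\chi/k$ and $\delta w=(k-\Gamma)\delta\chi/k$ give exactly
\begin{align}
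\tilde E_{\rm m}=\frac{e^{\nu-\chi+3w}}{k}\left[E+(\Gamma-k)\Theta\right],\qquad
\tilde J_{{\rm m}\,i}=e^{3w}J_i,\qquad
(\tilde\Theta_{\rm m})^i{}_j=e^{\nu-\chi+3w}\,\Theta^i{}_j .
\label{eq:srcm}
\end{align}
The term $(Z-1)\tilde\sigma^2$ contributes
\begin{align}
16\pi\gn(\tilde E,\,\tilde J_i,\,\tilde\Theta_{ij})_Z\simeq
\tau_n\left(-(n-1)U^{n-2}\sigma^2,\ -2\partial_j(U^{n-1}\sigma_{ij}),\ 2\partial_t(U^{n-1}\sigma_{ij})\right),
\label{eq:srcZ}
\end{align}
of orders $\epsilon^{2n+2}$, $\epsilon^{2n+1}$, and $\epsilon^{2n+2}$.
The term $\omega\tilde\cV^2$ contributes
\begin{align}
16\pi\gn\tilde E_\omega\simeq-\omega_n\left[(n-1)U^{n-2}\dot U^2+2U^{n-1}\ddot U\right],
\label{eq:srcw}
\end{align}
while its momentum and stress are $\cO(\epsilon^{2n+3})$ and $\cO(\epsilon^{2n+4})$.

For the terms containing $\vartheta$, we use $\tilde N\sqrt{\tilde\gamma}\,\tilde K=\partial_t\sqrt{\tilde\gamma}-\partial_i(\sqrt{\tilde\gamma}N^i)$ and $\Xi=\cO(\epsilon^2)$.
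We also use $\vartheta=\cO(\epsilon^3)$, which follows from Eq.~\eqref{eq:slicing}.
The result is
\begin{align}
16\pi\gn(\tilde E,\,\tilde J_i,\,\tilde\Theta_{ij})_\vartheta=\left(0,\ 2\partial_i\vartheta,\ -2\dot\vartheta\,\delta_{ij}\right)+\cO(\epsilon^3\vartheta).
\label{eq:srct}
\end{align}

\subsection{The equation for the slicing}

The matter variables satisfy the energy conservation law
\begin{align}
\partial_t(\sqrt\gamma E)+\partial_i\left[\sqrt\gamma\,(NJ^i-N^iE)\right]+\sqrt\gamma\left(J^i\partial_iN+NK_{ij}\Theta^{ij}\right)=0.
\label{eq:energy}
\end{align}
By the Bianchi identity, the total sources in Eq.~\eqref{eq:tildeEE} satisfy the same law with tildes.
We subtract the two equations.

According to Eqs.~\eqref{eq:leading} and~\eqref{eq:srcm}, the matter density $\sqrt\gamma E$ differs between the frames by $\cO(\epsilon^{2n+2})$.
The flux differs by $\cO(\epsilon^{2n+3})$, and the last term by less.
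Matter therefore leaves a remainder of $\cO(\epsilon^{2n+3})$.
So do Eq.~\eqref{eq:srcw} and the energy and stress in Eq.~\eqref{eq:srcZ}.
What is left is
\begin{align}
\Delta\vartheta=\tau_n\,\partial_i\partial_j(U^{n-1}\sigma_{ij})+\cO(\epsilon^2\vartheta)+o(\epsilon^{2n+1}).
\label{eq:thetaeq}
\end{align}
If $\vartheta$ started below order $\epsilon^{2n+1}$, its leading coefficient would be harmonic and decaying, and hence zero.
Thus
\begin{align}
\vartheta\simeq\tau_n\Delta^{-1}\partial_i\partial_j(U^{n-1}\sigma_{ij})=\cO(\epsilon^{2n+1}).
\label{eq:theta}
\end{align}

Equation~\eqref{eq:slicing} now gives $\tilde K=\cO(\epsilon^5)$.
At order $\epsilon^3$ the momentum constraint is then that of GR in maximal slicing, and its solution is
\begin{align}
N^i\simeq-4V_i-\frac12\partial_i\dot{\mathcal X},\qquad
\sigma_{ij}\simeq\dot U\delta_{ij}+4\partial_{(i}V_{j)}+\frac12\partial_i\partial_j\dot{\mathcal X}.
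\label{eq:shear}
\end{align}
All the sources are thereby expressed through Newtonian quantities, and none depends on $\alpha_L$ except through $\omega_n$.
It remains to return to the physical metric.

\subsection{$\cO(\epsilon^{2n})$ equations}

The sources in the $(ij)$ equation differ from those of GR only at $\cO(\epsilon^{2n+2})$.
In $\mathcal R_{ij}-\tilde{\mathcal R}_{ij}$, the contributions of the lapse and of time derivatives are of that order too.
Only the conformal change of the three-dimensional Ricci tensor remains:
\begin{align}
\cE_{ij}\simeq-\frac{\Gamma_n}{n}\left(\partial_i\partial_j+\delta_{ij}\Delta\right)U^n.
\label{eq:Eij}
\end{align}

\subsection{$\cO(\epsilon^{2n+1})$ equations}

We have $\mathcal R_{\perp i}=D^jK_{ij}-D_iK$ and $K_{ij}-\tilde K_{ij}\simeq\dot w\,\delta_{ij}$.
Hence $\mathcal R_{\perp i}-\tilde{\mathcal R}_{\perp i}\simeq-2\partial_i\dot w$.
Adding the momentum densities in Eqs.~\eqref{eq:srcZ} and~\eqref{eq:srct}, we obtain
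\begin{align}
\cE_{\perp i}\simeq\tau_n\,\partial_j(U^{n-1}\sigma_{ij})-\partial_i\left(\vartheta+\frac{2\Gamma_n}{n}\partial_tU^n\right).
\label{eq:Eni}
\end{align}

\subsection{$\cO(\epsilon^{2n+2})$ equations}

From $\mathcal R_{\perp\perp}=-u^\mu\partial_\mu K-K_{ij}K^{ij}+D^2N/N$ we find
\begin{align}
\mathcal R_{\perp\perp}-\tilde{\mathcal R}_{\perp\perp}\simeq-3\ddot w+\Delta(\nu-\chi)-\partial_iw\,\partial_iU+2w\Delta U .
\end{align}
Equation~\eqref{eq:srcm} gives
\begin{align}
\tilde E_{\rm m}+\tilde\Theta_{\rm m}-E-\Theta\simeq(3w-k_nU^n)\rho^*+\Gamma_nU^{n-1}\Theta.
\end{align}
We add Eqs.~\eqref{eq:srcZ}--\eqref{eq:srct}, noting that the stress in Eq.~\eqref{eq:srcZ} is traceless, and use $\Delta U=-4\pi\gn\rho^*$.
This yields
\begin{align}
\cE_{\perp\perp}\simeq{}&k_nU^{n-1}\left[n(\partial U)^2-8\pi\gn\rho^*U\right]
+\Gamma_n\left\{U^{n-1}\left[4\pi\gn\left(\rho^*v^2+3p+\frac{\rho^*U}{n}\right)-(\partial U)^2\right]-\frac3n\partial_t^2U^n\right\}\notag\\
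&-\frac{n-1}{4}\tau_nU^{n-2}\sigma^2-\frac32\dot\vartheta
-\frac{\omega_n}{4}U^{n-2}\left[(n-1)\dot U^2+2U\ddot U\right].
\label{eq:Enn}
\end{align}
Equations~\eqref{eq:Eij}, \eqref{eq:Eni}, and~\eqref{eq:Enn} are the complete $n$PN corrections to Einstein's equations.

\subsection{Necessity and sufficiency}

If $(\mathrm C_n)$ holds, the four parameters vanish and so do these corrections.
The theory then agrees with GR through $n$PN order.

Conversely, suppose that it agrees with GR through $n$PN order.
By the induction hypothesis $(\mathrm C_{n-1})$ holds, so the formulas above apply.
We evaluate them outside a Newtonian spherical star of mass $m$, where $U=\gn m/r$.

For a star at rest, the trace of Eq.~\eqref{eq:Eij} is $-4(n-1)\Gamma_nU^{n-2}(\partial U)^2$, which forces $\Gamma_n=0$.
Equation~\eqref{eq:Enn} then reduces to $nk_nU^{n-1}(\partial U)^2$, which forces $k_n=0$.

Next let the star move with constant velocity $\vec v$, and let $\hat x$ be the radial unit vector from its center.
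Equation~\eqref{eq:shear} gives
\begin{align}
\sigma_{ij}&\simeq-\frac{3\gn m}{2r^2}\left[2\hat x_{(i}v_{j)}-(\delta_{ij}-\hat x_i\hat x_j)\,\hat x\cdot\vec v\right],\notag\\
\partial_j(U^{n-1}\sigma_{ij})&\simeq\frac{3(n-1)(\gn m)^n}{2r^{n+2}}\left(v_i+\hat x_i\,\hat x\cdot\vec v\right).
\end{align}
The curl of Eq.~\eqref{eq:Eni} is therefore
\begin{align}
-\frac32(n-1)(n+3)\,\tau_n\frac{(\gn m)^n}{r^{n+3}}\,\hat x\times\vec v,
\end{align}
which forces $\tau_n=0$ and hence $\vartheta\simeq0$.
Finally, on the plane $\hat x\cdot\vec v=0$ we have $\dot U=0$ and $\ddot U=-Uv^2/r^2$.
There Eq.~\eqref{eq:Enn} equals $\omega_nU^nv^2/2r^2$, which forces $\omega_n=0$.

Thus $(\mathrm C_n)$ holds, and the criterion~\eqref{eq:Cn} is established for all $n$.
The argument also shows that each parameter can be measured separately from the curvature around a single star.

\subsection{The $n$PN Lagrangian}

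Write $S=S_0+\delta S$, where $S_0$ consists of $S_{\rm EH}[\tilde g]+S_{\rm m}[\tilde g]$ and the two terms in Eq.~\eqref{eq:aux} that contain $\vartheta$.
For $S_0$ alone, Eq.~\eqref{eq:thetaeq} has no source at any order.
So $S_0$ describes GR in the slicing $\tilde K=\Xi\tilde\cV$.

We fix the spatial gauge and eliminate the gravitational field to obtain the Fokker action for the fluid.
Because $S_0$ is stationary at its own solution, the Fokker action changes by $\delta S$ evaluated on that solution, plus terms quadratic in $\delta S$~\cite{DEF}.
The sources in $\delta S$ are $\cO(\epsilon^{2n+2})$ for $\chi$ and $\tilde\gamma_{ij}$, and $\cO(\epsilon^{2n+1})$ for the shift.
They induce field corrections of the same orders, so the quadratic terms are $\cO(\epsilon^{4n+2})$.
For $n\geq2$ this lies beyond the $n$PN order $\epsilon^{2n+4}$.

Since $S_{\rm m}[g]-S_{\rm m}[\tilde g]\simeq\int\D t\,\D^3x\,[w\Theta-(\nu-\chi)E]$, the Lagrangian differs from that of GR by the convergent integral
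\begin{align}
\delta L_n=\int\D^3x\left[\frac{\Gamma_n}{n}U^n(\rho^*v^2+3p)-\frac{k_n}{n+1}\rho^*U^{n+1}
+\frac{U^{n-1}}{16\pi\gn}\left(\omega_n\dot U^2-\tau_n\sigma^2\right)\right].
\label{eq:dL}
\end{align}
As a check, setting $n=1$ formally in Eq.~\eqref{eq:dL} reproduces the PPN Lagrangian~\cite{Will}, with the identifications listed in Table~\ref{tab:summary}.

\begin{table}[tb]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{llll}
\toprule
Parameter\quad & Leading term of\quad & Analog at $n=1$ & Estimated bound at $n=2$\\
\midrule
$\Gamma_n$ & $\Gamma-1$ & $\ppng-1$ & $|\Gamma_2|\lesssim3\times10^{-4}$\\
$k_n$ & $k-1$ & $2(\ppnb-1)$ & $|k_2|\lesssim2\times10^{-4}$\\
$\tau_n$ & $\alpha_T$ & $\ppna1/8+(\ppng-1)/2$\quad & $|\tau_2|\lesssim3\times10^{-6}$\\
$\omega_n$ & $6\beta_1^2/[\alpha_L(1+\alpha_L)]$\quad & $2(\ppna2-\tau_1)$ & $\omega_2=0$ identically\\
\bottomrule
\end{tabular}
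\caption{The $n$PN parameters defined in Eq.~\eqref{eq:params}. The bounds are the order-of-magnitude estimates of Sec.~\ref{sec:constraints}.}
\label{tab:summary}
\end{table}

\section{Gravitational radiation}\label{sec:rad}

In this section the EFT parameters are generic, and neither $\alpha_T(0)=0$ nor $(\mathrm C_n)$ is imposed.
All functions are evaluated at $\nu=0$.

\subsection{The radiative modes}

We choose the spatial gauge $\gamma_{ij}=e^{2\zeta}\delta_{ij}+h_{ij}$ with transverse-traceless $h_{ij}$.
We write $N^i=\partial_i\Delta^{-1}y+N^i_{\rm T}$ with transverse $N^i_{\rm T}$, and set $\psi:=\zeta-b\nu$.
To quadratic order, Eq.~\eqref{eq:unitary} gives
\begin{align}
\mathcal L={}&\frac{M^2}{2}\left[\frac23y^2-\frac23(1+\alpha_L)(3\dot\psi-y)^2+2c^2(\partial\psi)^2+4c^2\Gamma_*\partial_i\psi\,\partial_i\nu+\beta_*(\partial\nu)^2\right]\notag\\
&+\frac{M^2}{4}(\partial_jN^i_{\rm T})^2+\frac{M^2}{8}\left[\dot h_{ij}^2-c^2(\partial_kh_{ij})^2\right]
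-\bar E\nu+\bar J_iN^i+\bar\Theta\zeta+\frac12\bar\Theta_{ij}h_{ij},
\label{eq:quad}
\end{align}
where $\beta_*:=2c^2(\Gamma_*^2-k^2)$.
The barred sources include the near-zone gravitational field, as in the usual multipole expansion~\cite{GoldbergerRoss}.

Invariance under spatial diffeomorphisms gives $\partial_t\bar J_i+\partial_j\bar\Theta_{ij}=0$.
No such identity relates $\bar E$ to $\bar J_i$.
We therefore define a separate density $\bar\rho$ by $\partial_t\bar\rho+\partial_i\bar J_i=0$, with $\bar\rho\simeq\rho^*$.
The coupling to $y$ is then $y\Delta^{-1}\partial_t\bar\rho$.

The constraints are solved by
\begin{align}
y=\frac{\cK}{2}\dot\psi+\frac{3\Delta^{-1}\partial_t\bar\rho}{2\alpha_LM^2},\qquad
\nu=-\frac{1}{\beta_*}\left[2c^2\Gamma_*\psi+\frac{\Delta^{-1}(\bar E-b\bar\Theta)}{M^2}\right].
\label{eq:constraints}
\end{align}
Substituting back, and dropping instantaneous terms that do not dissipate energy, we find
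\begin{align}
\mathcal L_\psi=\frac{M^2\cK}{2}\left[\dot\psi^2-c_s^2(\partial\psi)^2\right]
+\psi\left\{\frac{2c^2}{\beta_*}\left[\Gamma_*\bar E+(\Gamma\Gamma_*-k^2)\bar\Theta\right]-\frac{\cK}{2}\Delta^{-1}\partial_t^2\bar\rho\right\},
\qquad c_s^2=\frac{4c^4k^2}{\cK\beta_*}.
\end{align}
We assume that this mode is stable and has a finite speed, that is, $\cK>0$ and $\beta_*>0$.

Only Fourier modes with $\partial_t^2=c_s^2\Delta$ radiate.
On them the source of $\psi$ equals $(\cK c_s^2/2c^2k^2)\,\mathcal Q$, where
\begin{align}
\mathcal Q:=\Gamma_*\bar E-c^2k^2\bar\rho+(\Gamma\Gamma_*-k^2)\bar\Theta .
\end{align}
The scalar power is $M^2\cK c_s\oint\dot\psi^2\,\D A$.
Using the retarded solution and $M^{-2}=8\pi\gn c^2k^2$, we obtain
\begin{align}
P_s=\frac{\gn\cK c_s}{2c^2k^2}\int\frac{\D^2\hat x}{4\pi}
\left[\frac{\D}{\D t}\int\D^3x'\,\mathcal Q\Big(t+\frac{\hat x\cdot\vec x'}{c_s},\vec x'\Big)\right]^2,
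\label{eq:Ps}
\end{align}
with a time average understood.

\subsection{Source moments and radiated power}

Let $I_{ij}=\int\rho^*x^ix^j\D^3x$, with trace $I$ and traceless part $Q_{ij}$, and let $\Omega=-\frac12\int\rho^*U\D^3x$.
At leading order, the second moments of $\bar E$ and $\bar\rho$ both equal $I_{ij}$.
The conservation laws show that $\int\bar\rho\,\D^3x$ and $\int\bar J_i\,\D^3x$ are constant and that $\int\bar\Theta_{ij}\D^3x=\ddot I_{ij}/2$.

The monopole of $\bar E$ is needed through $\cO(\epsilon^4)$.
It equals $-\partial L/\partial\nu$, where $L$ is the Lagrangian of the system in a background of constant lapse $e^\nu$.
Couplings to derivatives of the background contribute only to higher multipoles or at higher order.
Flat space with any constant lapse solves the vacuum equations.
Rescaling $t$ maps it to the standard background, with the EFT functions evaluated at $\nu$.
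Therefore
\begin{align}
L(\nu)=e^\nu\left[\int\D^3x\,\rho^*\left(\frac{v^2}{2}e^{-2\nu}-1-\Pi\right)-\frac{\gn(\nu)}{\gn(0)}\Omega\right],
\end{align}
where $\gn(\nu)=1/(16\pi fk^2)$.
Differentiating at $\nu=0$ gives
\begin{align}
\int\bar E\,\D^3x=\mathcal M+\eta\,\Omega,\qquad
\eta:=\frac{\D\ln\gn}{\D\nu}=1-\Gamma-\frac{2k'}{k}=4\ppnb-\ppng-3,
\end{align}
where $\mathcal M$ is the conserved sum of the rest mass and the Newtonian energy.
This is the familiar combination that describes the dependence of the local gravitational constant on an external potential~\cite{Will}.

We insert these moments into Eq.~\eqref{eq:Ps}.
The dipole contributes at $\cO(\epsilon^{12})$, whereas the monopole and quadrupole contribute at $\cO(\epsilon^{10})$.
The tensor mode has $h_{ij}=2\gn k^2\ddot Q^{\rm TT}_{ij}/r$.
The total power at leading order is then
\begin{align}
P=\frac{\gn}{5}\left(\frac{k^2}{c}+\frac{\mathcal A}{6c_s^3}\right)\dddot Q_{ij}\dddot Q_{ij}
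+\frac{\gn\cK c_s}{2c^2k^2}\left[\Gamma_*\eta\,\dot\Omega+\frac12\left(\Gamma\Gamma_*-k^2+\frac{\kappa}{3c_s^2}\right)\dddot I\right]^2,
\label{eq:power}
\end{align}
where, by Eq.~\eqref{eq:PPN},
\begin{align}
\mathcal A:=\frac{\cK\kappa^2}{2c^2k^2}=\ppna2-\frac{\ppna1}{8}-\frac{\ppng-1}{2}.
\label{eq:A}
\end{align}
In particular, this combination of PPN parameters is nonnegative whenever the scalar mode is not a ghost.

The dipole becomes important for compact bodies.
Whatever its internal gravity, a small slowly moving body couples to the external fields through $-m_a^{\rm G}\nu+\frac12m_a^{\rm I}(v_a^i+N^i)^2$.
This defines its gravitational and inertial masses.
There is no velocity-independent coupling to $\zeta$, because a constant $\zeta$ is a rescaling of coordinates.
The densities $\bar E$ and $\bar\rho$ thus carry the masses $m_a^{\rm G}$ and $m_a^{\rm I}$, respectively.
For a binary, $m_1^{\rm I}\ddot{\vec x}_1=-m_2^{\rm I}\ddot{\vec x}_2$ has magnitude $\gn m_1^{\rm G}m_2^{\rm G}/r^2$, and Eq.~\eqref{eq:Ps} gives
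\begin{align}
P_{\rm dip}=\frac{\gn\cK\Gamma_*^2}{6c^2k^2c_s}(\Upsilon_1-\Upsilon_2)^2\left(\frac{\gn m_1^{\rm G}m_2^{\rm G}}{r^2}\right)^2,
\qquad \Upsilon_a:=\frac{m_a^{\rm G}}{m_a^{\rm I}}-1.
\label{eq:dipole}
\end{align}

\section{Examples}\label{sec:examples}

\subsection{Khronometric theory}

Here the EFT functions are constant, $\Gamma=1$, and $b=\eta=0$.
For $c=1$ we have $k^2=1-\beta_3/2$ and $\kappa=\beta_3/2$, and Eq.~\eqref{eq:power} becomes
\begin{align}
P=\frac{\gn}{5}\left(1-\frac{\beta_3}{2}+\frac{\beta_3}{12c_s^5}\right)\dddot Q_{ij}\dddot Q_{ij}
+\frac{\gn\beta_3}{8c_s}\left(1+\frac{1}{3c_s^2}\right)^2(\dddot I)^2,
\end{align}
in agreement with Refs.~\cite{BlasSanctuary,Yagi}.
The monopole disappears as $\beta_3\to0$ at fixed $\alpha_L$.
This is special to khronometric theory.
If $\eta\neq0$, the monopole in Eq.~\eqref{eq:power} instead grows as $c_s\propto\beta_3^{-1/2}$ in the same limit.

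\subsection{TTDOF theory}

In the notation of Ref.~\cite{SYK}, the TTDOF theory has $\beta_1=\beta_3=0$ and
\begin{align}
2f=\bar a_2+\bar a_4qe^{-\nu},\qquad M^2=\frac{\bar b_0}{1+\bar b_2qe^{-\nu}}.
\end{align}
It was found there that $\bar a_4=0$ and $\bar b_0=\bar a_2(1+\bar b_2q)$ give luminal propagation and the PPN parameters of GR.
For these values $\Gamma=k=1$ identically, but
\begin{align}
\alpha_T=\tau_2\,(e^{-\nu}-1),\qquad \tau_2=\frac{\bar b_2q}{1+\bar b_2q}.
\end{align}
The theory thus departs from GR at 2PN order unless $\bar b_2=0$.
If $\bar b_2=0$, it agrees with GR at every order.

\subsection{Theories that first deviate at a prescribed order}

Take $f$ constant, $\alpha_T=\beta_1=0$, and $\beta_3=\lambda(-\nu)^n$ with $\lambda\neq0$ and $n\geq2$.
This theory agrees with GR through $(n-1)$PN order and has $k_n=-\lambda/4$.
No finite number of PN orders can therefore rule out a later deviation.

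\section{Experimental constraints}\label{sec:constraints}

\subsection{Constraints on the 2PN parameters}

Consider the theories obeying $(\mathrm C_1)$, which pass all PPN tests exactly.
Reference~\cite{SYK} introduced the parameters $\delta_1=-[M^2(1+\alpha_H)]'/2M^2$ and $\delta_2=-(M^2\beta_3)'/2M^2$, and could bound only their combination $\delta_1-\delta_2/4$.
Under $(\mathrm C_1)$ we have
\begin{align}
\delta_1=\frac{\Gamma_2}{2},\qquad \delta_2=2\Gamma_2 .
\end{align}
The unconstrained direction is thus one of the three 2PN parameters.

The following bounds are order-of-magnitude estimates.
We work at leading order in the stellar compactness $C$, use uniform-density stars with $C=0.17$, and assume that higher-order parameters do not cancel the 2PN effects.

Gravitational waves travel through a potential at the speed $1+\tau_2U/2$.
This shifts their Shapiro delay as if $\gamma_{\rm GW}-\gamma_{\rm EM}=-\tau_2/2$.
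The bound $-2.6\times10^{-7}\leq\gamma_{\rm GW}-\gamma_{\rm EM}\leq1.2\times10^{-6}$, obtained from the Galactic potential in Ref.~\cite{GW170817}, gives $|\tau_2|\lesssim3\times10^{-6}$.
We neglect $\tau_2$ from now on.

Next, take a spherical star with self-potential $U_s$, moving with velocity $\vec v_1$ in a weak external potential $U_e$.
Its structure need not be corrected, since the equilibrium is a stationary point of the action.
Inserting $U=U_s+U_e$ in Eq.~\eqref{eq:dL} gives, up to a constant and to first order in $U_e$,
\begin{align}
\delta L_2=\frac{\Gamma_2}{2}v_1^2\int\rho^*U_s^2\,\D^3x
+U_e\int\left(3\Gamma_2\,pU_s-k_2\rho^*U_s^2\right)\D^3x
+\Gamma_2\,v_1^2U_e\int\rho^*U_s\,\D^3x .
\label{eq:body}
\end{align}
For uniform density, $U_s=C(3-x^2)/2$ and $p=\rho^*(U_s-C)$, where $x$ is the fractional radius.
The integrals of $\rho^*U_s$, $\rho^*U_s^2$, and $pU_s$ are then $\frac65m_1C$, $\frac{51}{35}m_1C^2$, and $\frac{9}{35}m_1C^2$.

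The first two terms of Eq.~\eqref{eq:body} change the inertial and gravitational masses, and lead to
\begin{align}
\Upsilon_1=-\frac{3}{35}\left(17k_2+8\Gamma_2\right)C^2 .
\end{align}
The triple system PSR J0337+1715 gives $|\Upsilon_1|<2.3\times10^{-6}$~\cite{Voisin}.
Hence $|k_2+0.47\,\Gamma_2|\lesssim6\times10^{-5}$.

The last term of Eq.~\eqref{eq:body} is a preferred-frame effect.
For a white-dwarf companion of mass $m_2$, we have $U_e=\gn m_2/r$ and $\vec v_1=\vec v_{\rm cm}+m_2\vec v/(m_1+m_2)$, where $\vec v$ is the relative velocity.
The part proportional to $\vec v_{\rm cm}\cdot\vec v$ polarizes the orbit.
Matching it to the corresponding part of the PPN term $-\hat\alpha_1\gn m_1m_2\,\vec v_1\cdot\vec v_2/2r$ gives
\begin{align}
\hat\alpha_1=\frac{24}{5}\,\frac{m_2}{m_1-m_2}\,C\,\Gamma_2 .
\end{align}
For PSR J1738+0333, $m_1/m_2\simeq8.1$ and $\hat\alpha_1=-0.4^{+3.7}_{-3.1}\times10^{-5}$~\cite{ShaoWex}.
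Combining the two systems, we estimate
\begin{align}
|\Gamma_2|\lesssim3\times10^{-4},\qquad |k_2|\lesssim2\times10^{-4},\qquad
|\delta_1|\lesssim2\times10^{-4},\qquad |\delta_2|\lesssim6\times10^{-4}.
\end{align}

\subsection{Constraints from scalar radiation}

For $c=1$ and $c_s\geq1$, Eqs.~\eqref{eq:PPN} and~\eqref{eq:A} show that the PPN bounds keep the quadrupole term within a few parts in $10^5$ of its GR value.
They do not control the monopole, because of the factor $\cK c_s$.

For two weakly self-gravitating bodies, $\dddot I=-2\dot\Omega$.
With $c=1$, the square bracket in Eq.~\eqref{eq:power} then equals $\mu\dot\Omega$, where
\begin{align}
\mu=2\Gamma_*\left(2\ppnb-\ppng-1\right)-\kappa\left(1+\frac{1}{3c_s^2}\right).
\end{align}
On a Keplerian orbit with semimajor axis $a$ and eccentricity $e$,
\begin{align}
\langle\dot\Omega^2\rangle=\frac{\gn^3m_1^2m_2^2(m_1+m_2)}{2a^5}\,\frac{e^2(1+e^2/4)}{(1-e^2)^{7/2}}.
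\end{align}
Dividing by the power in GR~\cite{PetersMathews}, we find
\begin{align}
\frac{P_{\rm mono}}{P_{\rm GR}}=\frac{5\cK c_s\mu^2}{128k^2}\,\frac{e^2(1+e^2/4)}{1+73e^2/24+37e^4/96}.
\end{align}
The double pulsar has $e=0.088$, and its decay agrees with GR to $1.3\times10^{-4}$~\cite{Kramer}.
If the self-gravity corrections to $\mu$ are ignored, this requires $\cK c_s\mu^2\lesssim0.4$.
The orbital-decay bound quoted in Ref.~\cite{SYK} applies only where this term and Eq.~\eqref{eq:dipole} are negligible.

\subsection{The theory that is indistinguishable from GR at every order}

Suppose that the EFT functions are analytic, that $\alpha_T(0)=0$, and that the theory agrees with GR at every PN order.
Then $(\mathrm C_n)$ holds for all $n$, so $\alpha_T$, $\alpha_H$, $\beta_1$, and $\beta_3$ vanish identically.
It follows that $\Gamma=1$, so that $f$ and $M^2$ are constant.
The Lagrangian must be
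\begin{align}
\mathcal L=\frac{M^2}{2}\left[\mathcal R-\frac23\alpha_L(X)K^2\right].
\label{eq:unique}
\end{align}
Conversely, this theory satisfies every $(\mathrm C_n)$.
It has $\vartheta=0$ at all orders, and its PN solutions are those of GR in maximal slicing, in line with Refs.~\cite{Franchini,SaitoKobayashi}.

Equation~\eqref{eq:unique} is the Lagrangian proposed in Ref.~\cite{SYK}.
It was reached there by demanding that the PPN conditions hold for all $X$, which is more than the PPN tests require.
Our criterion shows that it is the only possibility once all PN orders are taken into account.

\section{Conclusions}\label{sec:concl}

We have determined, for every $n$, which U-DHOST theories with $\alpha_L\neq0$ and luminal gravitational waves agree with GR through $n$PN order.
The key step was a change of frame that makes the static sector Einsteinian and turns the $\alpha_L$ term into a gauge-fixing term.
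The first deviation depends on at most four Taylor coefficients of the EFT functions, which generalize $\ppng$, $\ppnb$, $\ppna1$, and $\ppna2$ and are summarized in Table~\ref{tab:summary}.
Among analytic theories, only Eq.~\eqref{eq:unique} never deviates.
At 2PN order, the self-gravity of pulsars constrains parameters to which the PPN tests are blind.
We have also obtained the leading tensor and scalar luminosities for generic EFT parameters.

The results have definite limits.
The criterion concerns formal near-zone series with asymptotically maximal slices, and does not address convergence or stability.
Theories obeying $(\mathrm C_1)$ have $\beta_*=0$ at infinity, so their scalar mode has infinite speed there and Sec.~\ref{sec:rad} does not apply to them.
Their far zone may depend on the cosmological terms that we have omitted.
Finally, turning our estimates into precise bounds will require relativistic stellar models.

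\appendix

\section{Transformation to the static Einstein frame}\label{app:frame}

Since $\Gamma=1+f'/f$, Eq.~\eqref{eq:frame} implies $f=f(0)\,e^{\chi-\nu-w}$.
We use $\sqrt\gamma R=e^w\sqrt{\tilde\gamma}\,[\tilde R-4\tilde D^2w-2(\tilde Dw)^2]$ and integrate by parts.
The last two terms in the bracket of Eq.~\eqref{eq:unitary} then give
\begin{align}
f(0)\,\tilde N\sqrt{\tilde\gamma}\left[\tilde R+\left(4kw'-2w'^2+\frac{\beta_3}{c^2}\right)(\tilde D\nu)^2\right].
\end{align}
With $w'=k-\Gamma$ we have $4kw'-2w'^2=2(k^2-\Gamma^2)=-\beta_3/c^2$, so only $\tilde R$ remains.

For the kinetic terms,
\begin{align}
K^i{}_j=e^{\chi-\nu}\left(\tilde K^i{}_j+\frac{w'}{k}\tilde\cV\,\delta^i_j\right),\qquad \cV=\frac{e^{\chi-\nu}}{k}\tilde\cV .
\end{align}
Hence $\sigma^2=e^{2(\chi-\nu)}\tilde\sigma^2$ and $K-3b\cV=e^{\chi-\nu}(\tilde K-3B\tilde\cV)$.
The common prefactor is $\frac12M^2N\sqrt\gamma\,e^{2(\chi-\nu)}=f(0)Z\tilde N\sqrt{\tilde\gamma}$.
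Subtracting the Einstein-Hilbert kinetic term $\tilde\sigma^2-\frac23\tilde K^2$ gives Eq.~\eqref{eq:Einstein}.

\section{The preferred-frame parameters}\label{app:alpha}

The 1PN interaction between mass currents follows from the kinetic terms of Eq.~\eqref{eq:quad}.
We evaluate them on $\psi=\Gamma_*U$ and $\Delta^{-1}\partial_t\bar\rho=-2M^2c^2k^2\dot U$.
Eliminating $y$ with Eq.~\eqref{eq:constraints} gives $\frac12M^2(\cK\kappa^2-6c^4k^4)\dot U^2$.
The transverse shift is $-4c^2k^2$ times the transverse part of $V_i$, and it contributes $-2c^2k^2[\rho^*v_iV_i-\dot U^2/4\pi\gn]$.
The sum is
\begin{align}
\int\D^3x\left[-2c^2k^2\rho^*v_iV_i+\left(c^2k^2+\frac{\cK\kappa^2}{2c^2k^2}\right)\frac{\dot U^2}{8\pi\gn}\right].
\end{align}
In the PPN Lagrangian~\cite{Will}, the coefficients of $\rho^*v_iV_i$ and $\dot U^2/8\pi\gn$ are $-(1+\ppng+\ppna1/4)$ and $1+\ppna2$.
Comparing the two gives the last two expressions in Eq.~\eqref{eq:PPN}.

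\end{document}
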